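\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Intersection cohomology of spherical varieties: a short proof}
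\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the recursive formulas of Brion and Joshua for
the intersection cohomology Betti numbers of simply-connected spherical
varieties. The attractive action on a slice is read off from one
coefficient of a minimal polynomial, with no use of the little Weyl
group. The formulas then follow from the additivity of an Euler
characteristic, with no use of equivariant cohomology.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to reprove, by simpler means, the main
theorem of Brion and Joshua \cite{BJ2}. It determines the global and
local intersection cohomology Betti numbers of a class of varieties that
contains the projective toric varieties and the normal projective
equivariant embeddings of reductive groups.

\medskip

Fix a connected reductive group $G$ over $\bC$, a Borel subgroup $B$,
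and a maximal torus $T\subseteq B$, of dimension $r$. A {\it spherical}
variety is a normal $G$-variety with a dense $B$-orbit. As in \cite{BJ2},
we call it {\it scs} (simply-connected spherical) when the points of
that orbit have connected isotropy groups in $B$. We write $IP_X(t)$
for the Poincar\'e polynomial of $IH^*(X)$, and $IP_{X,x}(t)$ for that
of the stalk at $x$ of the intersection complex. Slices and links are
defined in \ref{slices}.

\begin{theorem}[Brion--Joshua]\label{main}
Let $X$ be a projective scs $G$-variety. For $x\in X$, let $T_x$ be a
maximal torus of $G_x$, let $r_x=\dim T_x$, and let $d_x$ be the
codimension of $Gx$. Then
\begin{equation}\label{global}
IP_X(t)=\sum_x (t^2-1)^{r-r_x}\,
\frac{P_{G/T}(t)}{P_{G_x/T_x}(t)}\,IP_{X,x}(t),
\end{equation}
where $x$ runs over representatives of the $G$-orbits. Every point $x$
has an affine slice $\cS_x$ with an attractive $\bG_m$-action. For any
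such slice and action, if $d_x\ge1$, then
\begin{equation}\label{local}
IP_{X,x}(t)=IP_{\cS_x,x}(t)
=\tau_{\le d_x-1}\bigl((1-t^2)\,IP_{\bP(\cS_x)}(t)\bigr).
\end{equation}
Here $\tau_{\le k}$ discards the terms of degree $>k$. If $d_x=0$, then
$IP_{X,x}(t)=1$.
\end{theorem}

In (\ref{global}), $P_{G/T}$ and $P_{G_x/T_x}$ are the Poincar\'e
polynomials for cohomology {\it with compact supports}. They are
introduced in \cite[4.1]{BJ2} as ordinary Poincar\'e polynomials, but
the duality step in \cite[4.2]{BJ2} produces the compactly supported
ones. This reading agrees with the virtual Poincar\'e polynomials of
\cite[Remark 4.4]{BJ2}, and the example in \ref{ex1} shows that it is
forced.

\medskip

The proof in \cite{BJ2} draws on two theories.

\begin{itemize}
\item The attractive action is obtained by refining a result of Knop
\cite[Corollary 7.9]{Kn}, which rests on his theory of generic flats,
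invariant valuations and the little Weyl group. The later accounts
\cite[Proposition 2.2.6]{Sak} and \cite[Proposition 9.10]{KK} also rely
on that theory; see \cite[Proposition 2.35]{Ng} for a related statement.
\item Formula (\ref{global}) is obtained from the equivariant
intersection cohomology of \cite{BJ1}. One needs the vanishing of the
local groups in odd degrees, the perfection of the stratification by
orbits, and the degeneration of a spectral sequence.
\end{itemize}

We use neither. Our main point is a direct proof that an affine
spherical variety with a fixed point is a cone
(Proposition \ref{cone}). For an orbit $Gv\cong G/H$ in a $G$-module,
consider the minimal polynomial of $v$ under the generic element of
$\fh^\perp$. By Gauss's lemma, its second coefficient is an
$H$-invariant {\it linear} form on $\fh^\perp$, that is, an invariant
vector field on $G/H$. These vector fields are enough to contract the
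variety. The torus orbits on which we compute them are Knop's flats, and
the density statement in the proof of Lemma \ref{key} is a special case
of one of his \cite{Kn}; we prove what we need of both in a few lines.
The use of the minimal polynomial in place of the little Weyl group is,
to our knowledge, new.

\medskip

Once the slices are known to be cones, the stalks of the intersection
complex are pure, and (\ref{global}) just says that the weight
polynomial is additive over the orbits. No induction is needed. This way
of counting is due to Kazhdan and Lusztig \cite{KL}, with the purity
argument of Springer \cite{Sp}; see \cite{DeLo} for toric varieties and
\cite{Pr} for a general framework. Pointwise purity for spherical
varieties is noted by Virk \cite{Vir}, by way of \cite{BJ1}. The
formalism of weights is quoted here as a standard tool. It also
underlies the Hard Lefschetz theorem, from which (\ref{local}) is
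deduced both here and in \cite{BJ2}.

\medskip

Section 2 fixes notation and states the general results that we quote.
Section 3 constructs the attractive actions and the slices. The theorem
is proved in Section 4, and Section 5 contains two examples.

\section{Notation and conventions}

\subsection{}\label{groups}

All varieties are complex. Lie algebras are denoted by German letters,
$U$ is the unipotent radical of $B$, and $R_u(H)$ is that of a group
$H$. We identify $\fg$ with $\fg^*$ by the trace form $(\ ,\ )$ of a
faithful representation. Weights are then elements of $\ft$, and the
form is rational and positive definite on their rational span.

We use three classical facts. A spherical variety has finitely many
$B$-orbits \cite{Br}, \cite{Vin}. A normal projective $G$-variety embeds
equivariantly in $\bP(V)$ for some $G$-module $V$ \cite{Su}. Any
reductive subgroup of a linear algebraic group $H$ lies in a Levi
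subgroup, that is, in a reductive $M$ with $H=M\ltimes R_u(H)$
\cite{Mo}.

\subsection{}\label{slices}

A {\it slice} at a point $x$ of a $G$-variety $X$ is a locally closed
subvariety $\cS_x\ni x$ of dimension $d_x$, stable under a maximal torus
of $G_x$, such that the action map $G\times\cS_x\to X$ is smooth at
$(e,x)$. A $\bG_m$-action on an affine variety $S$ is {\it attractive},
with vertex $x$, if $\lim_{t\to0}t\cdot s=x$ for all $s\in S$. The
action is not required to come from $G$. The {\it link} is the
projective variety $\bP(S)=(S-x)/\bG_m$.

\subsection{}\label{hodge}

Cohomology has rational coefficients, and the intersection complex
$IC(Z)$ is normalized to be $\bQ$, in degree $0$, on the smooth locus.
We use the following general results.

\smallskip

(H1) The complexes $\bQ_Z$ and $IC(Z)$ lift to the derived category
$D^b\MHM(Z)$ of mixed Hodge modules. The functors $f^*$, $f_*$, $f_!$
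lift as well, with adjunction, base change, the K\"unneth formula and
the exact sequence of a closed subvariety. A morphism is invertible if
the underlying morphism of complexes of sheaves is. Over a point one gets
mixed Hodge structures, and $f^*IC(Z)\cong IC(Z')$ if $f:Z'\to Z$ is
smooth \cite{Sai2}.

\smallskip

(H2) The weights of $IH^i(Z)$ are $\ge i$. Those of $IH^i_c(Z)$ and of
the stalks $\cH^i(IC(Z))_z$ are $\le i$ \cite{Sai2}.

\smallskip

(H3) If $Z$ is projective, multiplication by an ample class is injective
from $IH^i(Z)$ to $IH^{i+2}(Z)$ for $i<\dim Z$. This is part of the Hard
Lefschetz theorem \cite{BBD}, \cite{Sai1}.

\smallskip

(H4) Let $S$ be affine of dimension $d\ge1$, with an attractive action
of vertex $x$. Then the restriction $IH^i(S)\to\cH^i(IC(S))_x$ is an
isomorphism \cite{Sp}. This group is $IH^i(S-x)$ for $i<d$, and is zero
for $i\ge d$ \cite{GM}.

\section{The key methods}

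\subsection{}

Until \ref{sec.slices}, $Y$ denotes an irreducible affine $G$-variety,
not necessarily normal, with a dense $B$-orbit $Y_0$. A rational
$B$-eigenfunction on $Y$ is invertible on $Y_0$, and is determined up to
a scalar by its weight. Hence
$$
R:=\bC[Y]=\bigoplus_{\lambda\in\Gamma}R_\lambda,
$$
where $R_\lambda$ is a simple $G$-module of highest weight $\lambda$ and
$\Gamma$ is a monoid. Let $\Lambda$ be the group generated by $\Gamma$,
and let $\fa\subseteq\ft$ be its complex span. For $\nu\in\Lambda$,
choose a rational $B$-eigenfunction $f_\nu$ of weight $\nu$. For
$y\in Y_0$, define $\xi_\nu(y)\in\fg$ by
$$
(\xi_\nu(y),\eta)=\frac{(\eta f_\nu)(y)}{f_\nu(y)}\qquad(\eta\in\fg).
$$
This is additive in $\nu$, so it extends to a linear map
$a\mapsto\xi_a(y)$ on $\fa$. Taking $\eta$ in $\mathfrak b$, and then in
$\fg_y$, we find
\begin{equation}\label{xi}
\xi_a(y)\in(a+\fu)\cap\fg_y^\perp .
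\end{equation}

Let $\Gamma^+$ be the set of $\kappa\in\Gamma$ such that
$Y_0=\{f_\kappa\ne0\}$. It is not empty, because the ideal of $Y-Y_0$
contains a $B$-eigenfunction. Since $\Gamma^++\Gamma\subseteq\Gamma^+$,
it is Zariski dense in $\fa$. For $\kappa\in\Gamma^+$, put
$$
Z_\kappa=\{y\in Y_0\mid\xi_\kappa(y)=\kappa\}.
$$
Parts (i) and (ii) of the next lemma are the local structure theorem of
\cite{BLV}, in the form given to it in \cite{Kn}.

\begin{lemma}\label{flat}
Let $\kappa\in\Gamma^+$, and let $Q\supseteq B$ be the stabilizer of the
line $\bC f_\kappa$.

\smallskip
\noindent
{\rm (i)} The action map $R_u(Q)\times Z_\kappa\to Y_0$ is an
isomorphism, and $\xi_\kappa(uz)=\Ad(u)\kappa$ for $u\in R_u(Q)$,
$z\in Z_\kappa$.

\smallskip
\noindent
{\rm (ii)} $Z_\kappa$ is a $T$-orbit, and the $T$-eigenfunctions on it
are the multiples of the $f_\nu$, $\nu\in\Lambda$. In particular,
$\dim Z_\kappa=\dim\fa$. For $z\in Z_\kappa$, the group $Q_z$ is
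reductive.

\smallskip
\noindent
{\rm (iii)} If $o\in Y$ is fixed by $G$, then $o$ lies in the closure of
$Z_\kappa$.
\end{lemma}

\begin{proof}
(i) The map $\xi_\kappa$ is $Q$-equivariant on $Y_0=\{f_\kappa\neq0\}$,
and takes its values in $\kappa+\fq^\perp=\kappa+\Lie R_u(Q)$. The
centralizer $L$ of $\kappa$ is a Levi subgroup of $Q$, so
$u\mapsto\Ad(u)\kappa$ is an isomorphism of $R_u(Q)$ onto this affine
space. The assertion follows.

(ii) By (i), $Z_\kappa$ is an affine $L$-variety on which $B\cap L$ is
transitive. So a $(B\cap L)$-eigenfunction on $Z_\kappa$ has no zero. It
is therefore $[L,L]$-invariant, since every invertible function on a
connected semisimple group is constant. Thus $[L,L]$ fixes all highest
weight vectors of $\bC[Z_\kappa]$. Hence it acts trivially on $Z_\kappa$,
and $T$ acts transitively. By (i), a $T$-eigenfunction on $Z_\kappa$
extends to a $B$-eigenfunction on $Y_0$, which is a multiple of some
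$f_\mu/f_\kappa^k$ with $\mu\in\Gamma$. Finally,
$[L,L]\subseteq Q_z\subseteq L$, so $Q_z$ is reductive.

(iii) Let $\ev_y\in R_\kappa^*$ be the evaluation at $y$. Take a sequence
$y_j\in Y_0$ tending to $o$, such that $[\ev_{y_j}]$ has a limit in
$\bP(R_\kappa^*)$. The translates of $f_\kappa$ span $R_\kappa$. So,
after translating the whole sequence by an element of $G$ and dropping
finitely many terms, we may assume that $f_\kappa$ does not vanish at
this limit. Then $\xi_\kappa(y_j)$ converges, because
$\fg f_\kappa\subseteq R_\kappa$. Write $y_j=u_jz_j$ as in (i). Then
$u_j$ tends to some $u$, and $z_j$ tends to $u^{-1}o=o$.
\end{proof}

\subsection{}

Call $a\in\Lambda\otimes\bQ$ {\it central} if the operator that acts on
each $R_\mu$ by the scalar $(a,\mu)$ is a derivation of $R$. The central
elements form a vector space over $\bQ$. If $a$ is central, a suitable
positive multiple of $\mu\mapsto(a,\mu)$ is a grading of the algebra $R$
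by the integers, that is, a $\bG_m$-action on $Y$ commuting with $G$.
The following lemma is the heart of the proof.

\begin{lemma}\label{key}
For every $\lambda\in\Gamma$ there is $\kappa\in\Gamma^+$ such that the
sum of the distinct weights of $T$ in $R_\lambda|_{Z_\kappa}$ is central.
\end{lemma}

\begin{proof}
Fix $\kappa_0\in\Gamma^+$, with parabolic subgroup $Q$, and fix
$y\in Z_{\kappa_0}$. Put $H=G_y$ and $\xi_a=\xi_a(y)$, so that
$\xi_{\kappa_0}=\kappa_0$.

We first check that the map
\begin{equation}\label{dense}
H\times\fa\to\fh^\perp,\qquad(h,a)\mapsto\Ad(h)\xi_a
\end{equation}
has dense image. The image of its differential at $(e,\kappa_0)$ is
$[\fh,\kappa_0]+\xi_{\fa}$. Since $\fh+\fq=\fg$ and $\ad\kappa_0$ is
invertible on $\fg/\fq$, the first summand has dimension at least
$\dim R_u(Q)$. It is orthogonal to $\ft$, whereas $\xi_a$ pairs with
$\ft$ as $a$ does, by (\ref{xi}). So the sum has dimension at least
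$\dim R_u(Q)+\dim\fa$. By Lemma \ref{flat}, this number is
$\dim Y=\dim\fh^\perp$, as required.

Next let $v=\ev_y\in R_\lambda^*$. Let $m(s,\xi)$ be the minimal
polynomial of the vector $v$ under the generic element $\xi$ of
$\fh^\perp$; it is monic in $s$, with coefficients in $\bC(\fh^\perp)$.
It divides $\det(s-\xi\mid R_\lambda^*)$, which is a homogeneous
polynomial in $(s,\xi)$, monic in $s$. By Gauss's lemma, $m$ is also a
homogeneous polynomial. Thus
$$
m(s,\xi)=s^n+\ell(\xi)s^{n-1}+\cdots,
$$
where $\ell$ is a linear form on $\fh^\perp$. Let
$\Omega\subseteq\fh^\perp$ be the dense open set where
$v,\xi v,\dots,\xi^{n-1}v$ are independent. For $\xi\in\Omega$, the
minimal polynomial of $v$ under $\xi$ is $m(s,\xi)$. Since $H$ fixes $v$,
both $\Omega$ and $\ell$ are $H$-invariant.

We now compute $\ell(\xi_a)$. By (\ref{xi}),
$\det(s-\xi_a\mid R_\lambda^*)$ is the product of the $s+(\nu,a)$ over
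the weights $\nu$ of $R_\lambda$, counted with multiplicity. So
$m(s,\xi_a)$, as a polynomial in $(s,a)$, is a product of $n$ of these
factors. By (\ref{dense}), $\xi_a\in\Omega$ for general $a$. As
$\Gamma^+$ is dense in $\fa$, we may choose $\kappa\in\Gamma^+$ such that
$\xi_\kappa\in\Omega$, and such that the distinct linear forms
$(\nu,\cdot)$ on $\fa$ take distinct values at $\kappa$. Write $y=uz$
with $z\in Z_\kappa$, as in Lemma \ref{flat}(i) for $\kappa$. Then
$\xi_\kappa=\Ad(u)\kappa$ and $v=u\cdot\ev_z$, so $m(s,\xi_\kappa)$ is
the minimal polynomial of $\ev_z$ under $\kappa\in\ft$. Its roots are
simple. They are the numbers $-(\nu,\kappa)$ for $\nu$ in the set
$E\subseteq\Lambda$ of weights of $R_\lambda|_{Tz}=R_\lambda|_{Z_\kappa}$.
By the choice of $\kappa$, this identifies the $n$ factors, and we get
$$
\ell(\xi_a)=(b,a)\quad\text{for all }a\in\fa,
\qquad\text{where } b=\sum_{\nu\in E}\nu .
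$$

Finally, write $\ell=(\zeta,\cdot)$ with $\zeta\in\fg$. The class of
$\zeta$ in $\fg/\fh$ is fixed by $H$. So there is a $G$-invariant vector
field $D$ on the open orbit $Gy$ with $(Df)(y)=(\zeta f)(y)$ for all $f$.
For $\mu\in\Gamma$, the function $Df_\mu$ has $B$-weight $\mu$, so it is
a multiple of $f_\mu$. Evaluation at $y$ shows that the factor is
$(\zeta,\xi_\mu)=(b,\mu)$. As $D$ commutes with $G$, it acts by
$(b,\mu)$ on all of $R_\mu$. Hence $b$ is central.
\end{proof}

\begin{proposition}\label{cone}
If $G$ fixes a point $o\in Y$, then $Y$ has an attractive
$\bG_m$-action, with vertex $o$, that commutes with $G$.
\end{proposition}

\begin{proof}
The algebra $R$ is generated by finitely many $R_{\lambda_i}$ with
$\lambda_i\ne0$, and these vanish at $o$. It is enough to find a central
$a$ such that all $(a,\lambda_i)$ are positive.

Suppose there is none. By Gordan's theorem of the alternative, some
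$\lambda=\sum n_i\lambda_i$, with integers $n_i\ge0$ not all zero, is
orthogonal to every central element. The function $f_\lambda$ is a
multiple of $\prod f_{\lambda_i}^{n_i}$, so it vanishes at $o$, and so
does all of $R_\lambda$. Take $\kappa$ as in Lemma \ref{key}, with the
nonempty set of weights $E$ and its central sum $b$. For each $\nu\in E$,
choose a function of weight $\nu$ in $R_\lambda$ that is nonzero on
$Z_\kappa$. Let $F$ be the product of these functions. Then $F(o)=0$,
and by Lemma \ref{flat}(ii),
$$
F=c\,f_b\ \text{ on }Z_\kappa,\qquad c\in\bC^*.
$$
The $\bG_m$-action defined by $b$ acts on $R_\kappa$ by scalars, so it
preserves $Z_\kappa$. It fixes $F$, because $(b,\lambda)=0$, and it acts
on $f_b$ with weight a positive multiple of $(b,b)$. Hence $b=0$, and $F$
is a nonzero constant on $Z_\kappa$. Since $F(o)=0$, this contradicts
Lemma \ref{flat}(iii).
\end{proof}

\subsection{}\label{sec.slices}

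We obtain the slices as linear sections. The proof of connectedness
below is a variant of the one in \cite{BJ2}.

\begin{proposition}\label{slice}
Let $X$ be a projective spherical $G$-variety, and let $x\in X$. Then
there is an affine slice at $x$ with an attractive $\bG_m$-action of
vertex $x$. If $X$ is scs, then $G_x$ is connected.
\end{proposition}

\begin{proof}
Embed $X$ equivariantly in $\bP(V)$. We are free to move $x$ in its
orbit. Apply Lemma \ref{flat}(ii) to the affine cone over
$\overline{Gx}$, with the group $G\times\bG_m$. It shows that we may take
$x=[v]$ such that $Bx$ is open in $Gx$, and such that $B_x$ lies in a
reductive subgroup of $G_x\cong(G\times\bG_m)_v$. So $B_x$ lies in a
Levi subgroup $M$ of $G_x$.

Let $N$ be an $M$-stable complement to $\bC v+\fg v$ in $V$. The
$M$-stable affine space $A=\{[v+w]\mid w\in N\}$ is transversal at $x$
to $Gx$ and to $Bx$, and has complementary dimension. So the action maps
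from $G\times A$ and from $B\times A$ to $\bP(V)$ are smooth at $(e,x)$.
By base change, the same holds for the maps from $G\times(A\cap X)$ and
$B\times(A\cap X)$ to $X$. In particular, the scheme $A\cap X$ is normal
at $x$, of dimension $d_x$. Let $\cS_x$ be its unique irreducible
component through $x$. It is affine and $M$-stable. It is a slice, since
$M$ contains a maximal torus of $G_x$.

The map $B\times\cS_x\to X$ is dominant, so some $s\in\cS_x$ lies in the
dense $B$-orbit of $X$. Then
$$
\dim B_xs=\dim B_x-\dim(B_x\cap B_s)\ge\dim B_x-\dim B_s=d_x .
$$
Since $B_xs\subseteq\cS_x$, equality holds. So $B_x^0$ has a dense orbit
in $\cS_x$, and therefore so has a Borel subgroup of $M^0$. Proposition
\ref{cone}, applied to $M^0$ and its fixed point $x$, gives the
attractive action.

The equality also shows that $B_x\cap B_s$ has finite index in $B_s$. If
$X$ is scs, then $B_s$ is connected, so $B_s\subseteq B_x$. The quotient
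$B_x/B_s$ is dense in $\cS_x$, and $G_x/B_x$ is open in $G/B$. Both are
thus irreducible. Hence $B_x$ is connected, and then so is $G_x$.
\end{proof}

\begin{remark}
When $X$ is scs, these slices and their links are scs for $M$, so that
Theorem \ref{main} can be iterated. (The proof of the theorem does not
use this.) Indeed, the non-normal locus of $\cS_x$ is closed,
$\bG_m$-stable and misses $x$, so it is empty. Let $B'\supseteq B_x$ be a
Borel subgroup of $M$. The covering $B'/(B'_s)^0\to B'/B'_s$ has a
section over the open subset $B_x/B_s$, so $B'_s$ is connected. For the
link, the quotient $B'_{[s]}/B'_s$ is the $\bG_m$-orbit of $s$, so
$B'_{[s]}$ is connected too.
\end{remark}

\section{Proof of the main theorem}

\subsection{}

The local formula comes from the classical computation for a cone, which
also gives purity.

\begin{proposition}\label{stalk}
Let $S=\cS_x$ be an affine slice at $x\in X$, with an attractive action
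of vertex $x$. Then $\cH^i(IC(X))_x$ is pure of weight $i$ for all $i$.
If $d_x\ge1$, then {\rm (\ref{local})} holds.
\end{proposition}

\begin{proof}
The maps $X\leftarrow G\times S\to S$ are smooth near $(e,x)$. By (H1),
$\cH^i(IC(X))_x\cong\cH^i(IC(S))_x$ as mixed Hodge structures. This
settles the case $d_x=0$, so let $d_x\ge1$. By (H4) the stalk is
isomorphic to $IH^i(S)$, and then (H2) shows that it is pure of weight
$i$.

By (H4), it remains to compute $IH^i(S-x)$ for $i<d_x$. For a
sufficiently divisible integer $k$, the quotient $(S-x)/\mu_k$ by the
$k$-th roots of unity is the $\bG_m$-bundle over $\bP(S)$ associated
with an ample line bundle. Its intersection cohomology is
$IH^*(S-x)^{\mu_k}$. This is all of $IH^*(S-x)$, because $\mu_k$ acts
through the connected group $\bG_m$. So we have the Gysin sequence
$$
IH^{i-2}(\bP(S))\to IH^i(\bP(S))\to IH^i(S-x)\to
IH^{i-1}(\bP(S))\to IH^{i+1}(\bP(S)).
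$$
For $i\le d_x-1=\dim\bP(S)$, the two outer maps are injective by (H3).
Hence
$\dim IH^i(S-x)=\dim IH^i(\bP(S))-\dim IH^{i-2}(\bP(S))$,
which is (\ref{local}).
\end{proof}

\subsection{}

For $K\in D^b\MHM(Z)$, define the {\it weight polynomial}
$$
w(Z,K)=\sum_{i,k}(-1)^i\dim\gr^W_kH^i_c(Z,K)\;(-t)^k .
$$
Put $w(Z)=w(Z,\bQ_Z)$, and write $w(K_z)$ for the weight polynomial of
the restriction of $K$ to a point $z$. The function $w$ is additive in
distinguished triangles, and hence over finite partitions of $Z$ into
locally closed subvarieties. If every $H^i_c(Z,K)$ is pure of weight
$i$, then $w(Z,K)$ is the Poincar\'e polynomial of $H^*_c(Z,K)$. The next
lemma is a standard multiplicativity property; compare \cite{DiLe},
\cite{BP}.

\begin{lemma}\label{mult}
Let $H\subseteq H'$ be connected linear algebraic groups, let
$\pi:H'\to Z=H'/H$ be the projection, and let $z=\pi(e)$. If
$K\in D^b\MHM(Z)$ and $\pi^*K$ has constant cohomology sheaves, then
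$w(Z,K)=w(Z)\,w(K_z)$.
\end{lemma}

\begin{proof}
The cohomology sheaves of $K$ are local systems. They are constant,
because the connectedness of $H$ makes $\pi_1(H')\to\pi_1(Z)$ surjective.
As $Z$ is smooth, they underlie, up to a shift, the cohomology objects of
$K$ in $\MHM(Z)$. By additivity, we may thus assume that the underlying
complex of $K$ is one constant sheaf, in degree $0$. Let $p$ be the map
from $Z$ to a point. The adjunction morphism $p^*H^0(Z,K)\to K$ is then
an isomorphism of sheaves, hence an isomorphism by (H1). So
$H^*_c(Z,K)\cong H^*_c(Z)\otimes K_z$ as mixed Hodge structures.
\end{proof}

Taking $K=\pi_!\bQ$, we obtain $w(H')=w(H'/H)\,w(H)$. In particular, if
$T_H$ is a maximal torus of $H$, then
\begin{equation}\label{group}
w(H)=w(T_H)\,w(H/T_H)=(t^2-1)^{\dim T_H}\,P_{H/T_H}(t).
\end{equation}
Here we used that $H/T_H$ is a bundle of affine spaces over the flag
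variety of $H$, so that $H^i_c(H/T_H)$ is pure of weight $i$.

\subsection{}

Let $X$ be a projective scs variety. Propositions \ref{slice} and
\ref{stalk} give the existence of the slices, formula (\ref{local}), and
the equality $w(IC(X)_x)=IP_{X,x}(t)$ for every $x$. Since $X$ is
projective, (H2) also gives $w(X,IC(X))=IP_X(t)$.

The action map and the projection $G\times X\to X$ are smooth, so both
pull $IC(X)$ back to $IC(G\times X)$. Restricting to $G\times\{x\}$, we
see that $IC(X)|_{Gx}$ has constant pull-back to $G$. As $G_x$ is
connected, Lemma \ref{mult} applies, and summing over the orbits yields
$$
IP_X(t)=\sum_x w(Gx,IC(X)|_{Gx})
=\sum_x\frac{w(G)}{w(G_x)}\,IP_{X,x}(t).
$$
By (\ref{group}), this is (\ref{global}). Theorem \ref{main} is proved.
\qed

\section{Examples}

\subsection{}\label{ex1}

The first example explains the {\it compact supports} in (\ref{global}).
Let $G=\PGL_2$ act diagonally on $X=\bP^1\times\bP^1$. This variety is
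scs, since $B$ acts freely on its dense orbit. The two $G$-orbits are
$G/T$ and $G/B$. With compact supports, $P_{G/T}=t^2+t^4$ and
$P_{B/T}=t^2$, so (\ref{global}) reads
$$
IP_X(t)=(t^2+t^4)+(1+t^2)=(1+t^2)^2 .
$$
With ordinary Poincar\'e polynomials, the right-hand side of
(\ref{global}) would be $2+2t^2$.

\subsection{}

The second example illustrates Lemma \ref{key}. Let $Y$ be the variety of
{\it $n\times n$ matrices of rank at most $k$}, where $1\le k<n$, under
$G=\SL_n\times\SL_n$. No one-parameter subgroup of $G$ contracts $Y$ to
$0$. For a suitable choice of $B$, the monoid $\Gamma$ is generated by
the weights $\lambda_1,\dots,\lambda_k$ of the leading principal minors.
Every $Z_\kappa$ consists of the matrices
$\operatorname{diag}(z_1,\dots,z_k,0,\dots,0)$ with all $z_i\ne0$.

The space $R_{\lambda_1}$ of linear forms restricts to the span of
$z_1,\dots,z_k$, so the sum of its weights on $Z_\kappa$ is
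$b=\lambda_k$. For the standard trace form,
$(\lambda_k,\lambda_i)=2i(n-k)/n$ when $i\le k$. This is proportional to
the degree $i$ of the minor. Thus the vector field furnished by the lemma
is a positive multiple of the Euler field, and the attractive action is
scalar multiplication.

\end{document}
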